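# A short proof of the minimax compander theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Tang and Polyanskiy proved that an arcsinh compander is asymptotically minimax for entrywise quantization of probability vectors under Kullback–Leibler (KL) loss. Their proof rests on a high-resolution formula for all sources and all monotone companders. We prove the full theorem directly from three elementary estimates. Beyond calculus, the proof uses only the density of continuous functions in $L^1$.

## 1. The theorem

Let $\mathcal P$ be the set of probability densities on $[0,1]$, and let $\mathcal P_{1/K}$ consist of those with mean $1/K$. Let $\mathcal F$ be the set of *companders*, that is, nondecreasing maps $f:[0,1]\to[0,1]$. The *cells* of $f$ at granularity $N$ are the level sets of $\lceil Nf\rceil$. They partition $[0,1]$ into at most $N+1$ intervals, counting a possible level $0$.

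For $X\sim p$, let $Y$ be the conditional mean of $X$ given its cell, and put
$$
L_N(p,f)=\mathbb E\Big[X\log\frac XY\Big],\qquad L(p,f)=\lim_{N\to\infty}N^2L_N(p,f).
$$
Logarithms are natural. If the limit does not exist, $L(p,f)$ may be read as any value between the lower and upper limits.

For $r>0$ define
$$
T=\operatorname{arcsinh}\sqrt r,\qquad 
f_r(x)=\frac{\operatorname{arcsinh}\sqrt{rx}}{T},\qquad 
p_r(x)=\frac{\sqrt{1+r}}{2\sqrt x\,(1+rx)^{3/2}}.
$$
The distribution function of $p_r$ is $\sqrt{(1+r)x/(1+rx)}$. For $0<x<1$, it increases strictly from $\sqrt x$ to $1$ as $r$ runs over $(0,\infty)$. So the mean of $p_r$ decreases strictly and continuously from $1/3$ to $0$. For each $K\ge4$ there is therefore a unique $r_K$ with $p_{r_K}\in\mathcal P_{1/K}$, and $r_K\to\infty$. Write
$$
r_K=c_KK\log K,\qquad f_K^*=f_{r_K},\qquad p_K^*=p_{r_K}.
$$
These are the objects of [1], since $p_r(x)=(ax^{1/3}+bx^{4/3})^{-3/2}$ with $a=(4/(1+r))^{1/3}$ and $b=ra=4/a^2-a$.

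**Theorem 1** ([1, Theorem 1]). *Let $K\ge4$, $r=r_K$ and $V_K=\frac{T^2}{6}\big(\frac1K+\frac1r\big)$. Then:*

**(A)** *For every $p\in\mathcal P_{1/K}$, $\ \lim_N N^2L_N(p,f_K^*)=V_K$.*

**(B)** *For every $f\in\mathcal F$, $\ \liminf_N N^2L_N(p_K^*,f)\ge V_K$.*

*Consequently, with $p$ ranging over $\mathcal P_{1/K}$ and $f$ over $\mathcal F$,*
$$
\sup_pL(p,f_K^*)=\inf_f\sup_pL(p,f)=\sup_p\inf_fL(p,f)=\inf_fL(p_K^*,f)=L(p_K^*,f_K^*)=V_K .
$$
*As $K\to\infty$, we have $c_K\to\frac12$ and $V_K=\frac1{24}(1+o(1))K^{-1}\log^2K$.*

## 2. Previous work and what is new

The only previous proof we know is that of [1]. It first establishes a KL version of Bennett's integral [2] for arbitrary $p$ and $f$ [1, Theorem 2]. This takes more than a dozen lemmas and propositions, involving pseudo-bins, Kolmogorov–Smirnov distances, moment comparisons and the construction of a dominating function. The integral is then optimized by the calculus of variations.

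Rigorous versions of Bennett's integral for power distortions appear in [3, 4]. Boutoille and Pagès [5] prove a Zador theorem for Bregman divergences. Statement (B) is a lower bound of that type. Statement (A) is not covered by it, because it concerns one fixed compander against every source. We use none of these results.

**What is new is the proof in Section 3.** It never computes the asymptotic loss of a general compander. In the coordinate $u=f_r(x)$, KL loss is locally a weighted squared error. The total weight depends only on the mean of the source, which gives (A). For the source $p_r$ the weight is constant, so (B) follows from the convexity of $t^3$. The proof needs no almost-everywhere differentiation, no regularization of companders and no variational argument. It also gives (B) in a finite-$N$ form valid for every interval partition.

The pair $(f_r,p_r)$ is due to [1], as is the observation that Bennett's integral for $f_r$ depends only on the mean. Several general devices are classical: the optimality of centroids for Bregman divergences [6], companding for locally quadratic losses [7], and the use of histograms and of finitely many extra points in proofs of Zador's theorem [8].

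Section 4 is not needed for Theorem 1. It gives short proofs of three accompanying results of [1] and removes a factor of about $2$ from a fourth.

## 3. Proof of Theorem 1

### 3.1. Reduction to squared error

Fix $r>0$ and $p\in\mathcal P$. Let $X\sim p$ and put
$$
w(x)=2T^2\Big(x+\frac1r\Big),\qquad V=\frac{\mathbb E\,w(X)}{12}=\frac{T^2}{6}\Big(\mathbb EX+\frac1r\Big).
$$
Thus $V=V_K$ when $r=r_K$ and $p\in\mathcal P_{1/K}$. Differentiating $f_r$ gives
$$
f_r'(x)^2=\frac1{2x\,w(x)},\qquad (1+rx)\,p_r(x)=T\coth T\cdot f_r'(x). \tag{1}
$$
Define a weight $\rho\ge0$ on $(0,1]$ by
$$
\rho(f_r(x))\,f_r'(x)=w(x)\,p(x).
$$
Then $\int_0^1\rho=12V$. If $p=p_r$, the second identity in (1) shows that $\rho$ is constant, so $\rho\equiv12V$.

Let $d(x,y)=x\log(x/y)-x+y\ge0$. For intervals $I,J\subseteq[0,1]$, put
$$
\ell(I)=\min_{y>0}\int_Id(x,y)\,p(x)\,dx,\qquad 
Q_\rho(J)=\min_{v}\int_J(u-v)^2\rho(u)\,du .
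$$
Each is $0$ on an interval of zero weight. Otherwise, differentiating in $y$ or $v$ shows that the minimum is attained at the weighted mean of the interval. At that point the terms $-x+y$ of $d$ integrate to zero, so
$$
L_N(p,f)=\sum_{\text{cells }I}\ell(I).
$$
Since $\ell$ is a minimum, splitting a cell cannot increase this sum.

**Lemma 2.** *Let $I\subseteq[0,1]$ be an interval with endpoints $a<b$. Then*
$$
(a/b)^2\,Q_\rho(f_r(I))\le \ell(I)\le (b/a)^2\,Q_\rho(f_r(I))\qquad\text{if }a>0, \tag{2}
$$
$$
d\Big(x,\frac{a+b}2\Big)\le(\sqrt b-\sqrt a)^2\qquad\text{for }x\in[a,b]. \tag{3}
$$
*For any integrable $\rho\ge0$, any interval $J$ and any constant $\gamma\ge0$,*
$$
\Big|Q_\rho(J)-\frac{\gamma|J|^3}{12}\Big|\le|J|^2\int_J|\rho-\gamma| . \tag{4}
$$

*Proof.* Let $x,y\in[a,b]$ with $a>0$. Taylor's theorem, the mean value theorem and (1) give $\eta,\xi\in[a,b]$ such that
$$
d(x,y)=\frac{(x-y)^2}{2\eta}
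=\frac{\xi}{\eta}\cdot\frac{w(\xi)}{w(x)}\cdot w(x)\big(f_r(x)-f_r(y)\big)^2 .
$$
Both $\xi/\eta$ and $w(\xi)/w(x)$ lie in $[a/b,\,b/a]$. Integrate against $p$ over $I$, substitute $u=f_r(x)$, and minimize over $y\in[a,b]$. This gives (2).

For $y=(a+b)/2$, the inequality $\log t\le t-1$ gives (3):
$$
d(x,y)\le\frac{(x-y)^2}{y}\le\frac{(b-a)^2}{2(a+b)}\le(\sqrt b-\sqrt a)^2 .
$$

Finally, for each $v$ in the closure of $J$, replacing $\rho$ by $\gamma$ changes $\int_J(u-v)^2\rho$ by at most the right side of (4). The same then holds for the minimum over $v$, and $Q_\gamma(J)=\gamma|J|^3/12$. ∎

### 3.2. Proof of (B)

Take $p=p_r$. Then $\rho\equiv12V$, so $Q_\rho(J)=V|J|^3$.

Fix $\lambda\in(0,1)$ and an integer $k\ge1$. Given any partition of $[0,1]$ into at most $N+1$ intervals, cut it further at $\lambda,\lambda^2,\dots,\lambda^k$ and discard $[0,\lambda^k]$. At most $N+k$ intervals remain, each with endpoint ratio $a/b\ge\lambda$. Their images $J$ under $f_r$ have total length $1-f_r(\lambda^k)$. By (2) and the convexity of $t^3$, the original partition satisfies
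$$
\sum_I\ell(I)\ \ge\ \lambda^2V\sum_J|J|^3\ \ge\ \lambda^2V\,\frac{\big(1-f_r(\lambda^k)\big)^3}{(N+k)^2}.
$$
Apply this to the cells of $f$ and multiply by $N^2$. Let $N\to\infty$, then $k\to\infty$, then $\lambda\to1$. This proves (B), even if $f$ is allowed to depend on $N$.

### 3.3. Proof of (A)

We show that $N^2L_N(p,f_r)\to V$ for every $r>0$ and $p\in\mathcal P$. Put $h=T/N$ and $s_n=\sinh^2(nh)/r$. Apart from $\{0\}$, the cells of $f_r$ are $I_n=(s_{n-1},s_n]$ for $1\le n\le N$. Their images are $J_n=(\frac{n-1}N,\frac nN]$. Let $m=\lceil\sqrt N\rceil$.

*The first $m$ cells are negligible.* We have $\sqrt{s_n}-\sqrt{s_{n-1}}\le h\cosh T/\sqrt r=h\coth T$, and $s_m\to0$. So (3) gives
$$
N^2\sum_{n\le m}\ell(I_n)\le(T\coth T)^2\;\mathbb P(X\le s_m)\longrightarrow0. \tag{5}
$$

*On the other cells the loss is asymptotically quadratic.* For $n>m$, the addition formula for $\sinh$ gives
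$$
1\le\sqrt{s_n/s_{n-1}}\le\cosh h+\sinh h\,\coth(mh).
$$
The right side tends to $1$, because $mh\to0$ and $m\to\infty$. So (2) gives
$$
\sum_{n>m}\ell(I_n)=(1+o(1))\sum_{n>m}Q_\rho(J_n). \tag{6}
$$

*The quadratic loss converges.* Let $\rho_N$ equal, on each $J_n$, the average of $\rho$ over $J_n$. Then $\|\rho-\rho_N\|_1\to0$: this is clear for continuous functions on $[0,1]$, these are dense in $L^1$, and averaging is an $L^1$ contraction. Apply (4) to each $J_n$, with $\gamma$ the average, and sum:
$$
\Big|N^2\sum_{n>m}Q_\rho(J_n)-\frac1{12}\int_{m/N}^1\rho\,\Big|\le\|\rho-\rho_N\|_1\longrightarrow0. \tag{7}
$$
Since $m/N\to0$ and $\int_0^1\rho=12V$, statements (5)–(7) prove (A).

### 3.4. The saddle point and its value

By (B), the inequality $\sup\inf\le\inf\sup$, and (A),
$$
V_K\le\inf_fL(p_K^*,f)\le\sup_p\inf_fL(p,f)\le\inf_f\sup_pL(p,f)\le\sup_pL(p,f_K^*)=L(p_K^*,f_K^*)=V_K .
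$$
Integrating the second identity in (1) shows that $p_r$ has mean $(T\coth T-1)/r$. Hence, for $r=r_K$,
$$
\frac{\sinh^2T}{K}=\frac rK=T\coth T-1 .
$$
As $K\to\infty$ we have $T\to\infty$, so this equation gives $r/K\sim T$ and $\log K\sim2T$. Therefore $c_K\to\frac12$ and
$$
V_K=\frac{T^2}{6K}\Big(1+\frac Kr\Big)\sim\frac{\log^2K}{24K}.
$$
This completes the proof of Theorem 1. ∎

## 4. Supplements

### 4.1. The range of $c_K$

The following bound is part of [1, Proposition 2], where the cases $K\le24$ are checked numerically.

**Proposition 3.** *For $K\ge5$, $\ \frac14\le c_K\le\frac34$.*

*Proof.* Write $H(r)=T\coth T-1$ and $q=\tanh^2T=r/(1+r)$. Then
$$
H(r)=\sum_{j\ge1}\frac{q^j}{2j+1},\qquad \log(1+r)=\sum_{j\ge1}\frac{q^j}{j}.
$$
Comparing coefficients shows that $H(r)\le\frac12\log(1+r)$, and that $H(r)$ and $H(r)-\frac13\log(1+r)$ increase with $r$.

Put $r_0=\frac14K\log K$. The mean $H(r)/r$ of $p_r$ decreases with $r$, so it suffices to show that $H(3r_0)\le\frac34\log K$ and $H(r_0)\ge\frac14\log K$.

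The first inequality holds because $\log K\le\sqrt K$ implies $1+3r_0\le K^{3/2}$. For the second, write
$$
H(r_0)-\tfrac14\log K=\big[H(r_0)-\tfrac13\log(1+r_0)\big]+\tfrac13\log\big(\tfrac1K+\tfrac14\log K\big)+\tfrac1{12}\log K .
$$
All three terms increase for $K\ge4$, so only $K=5$ needs checking. There $r_0>2$, and
$$
H(2)=\sqrt{3/2}\,\log(\sqrt2+\sqrt3)-1>0.403>\tfrac14\log5 .\qquad∎
$$

### 4.2. The worst-case bound

**Proposition 4.** *Let $\mathbf x$ be a probability vector of length $K$. Let $y_i$ be the midpoint of the cell of $f_r$ containing $x_i$, with $0$ assigned to $I_1$, and let $\mathbf z=\mathbf y/\sum_iy_i$. For all $r>0$ and $N\ge1$,*
$$
D_{\rm KL}(\mathbf x\|\mathbf z)\le e^{2T/N}\,\frac{T^2}{N^2}\Big(1+\frac Kr\Big).
$$

*Proof.* Since $\log\sum_iy_i\le\sum_iy_i-1$, we have $D_{\rm KL}(\mathbf x\|\mathbf z)\le\sum_id(x_i,y_i)$. If $x_i$ is assigned to $I_n$, then (3) gives
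$$
d(x_i,y_i)\le\frac{h^2\cosh^2(nh)}r\le\frac{h^2e^{2h}\cosh^2((n-1)h)}r\le h^2e^{2h}\Big(x_i+\frac1r\Big).
$$
Sum over $i$. ∎

This implies [1, Theorem 4], which concerns $K\ge5$, $\kappa=\log K$, $r=cK\kappa$ with $c\in\{c_K,\frac12\}$, and $N\ge8\log(2\sqrt{K\kappa}+1)$. In that range $N\ge8T$, so $e^{2T/N}<1.29$. Also $K/r\le4/\kappa$, and $e^{2T}\le4r+2\le4K\kappa$ gives
$$
T/\kappa\le\tfrac12\big(1+\log(4\kappa)/\kappa\big).
$$
The right side decreases in $\kappa$. It is below $1.08$ at $\kappa=\log5$ and below $0.85$ at $\kappa=4$. So $N^2D_{\rm KL}/\kappa^2$ is at most $1.51(1+4/\kappa)$ for $\kappa\le4$, and at most $1+4/\kappa$ for $\kappa\ge4$. In both cases it is at most $1+8.1/\kappa\le1+18(\log\kappa)/\kappa$, which is the bound of [1].

### 4.3. The general Bennett formula

The formula that Section 3 bypasses also has a short proof. We keep the outline of [1], namely pointwise convergence followed by Fatou's lemma or dominated convergence, and use (3) and (4) for the estimates.

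**Proposition 5** ([1, Theorem 2]). *For $p\in\mathcal P$ and $f\in\mathcal F$,*
$$
\liminf_{N\to\infty}N^2L_N(p,f)\ge\mathbb E\Big[\frac1{24\,Xf'(X)^2}\Big].
$$
*If $f(x)-cx^\alpha$ is nondecreasing for some $c>0$ and $\alpha\in(0,\frac12]$, then the limit exists, is finite, and equals the right side.*

*Proof.* Split each cell longer than $N^{-1/2}$ into pieces with lengths in $[\frac12N^{-1/2},N^{-1/2}]$. Let $I$ be the resulting interval containing $x$, and put $g_N(x)=N^2\ell(I)/\mathbb P(X\in I)$. Then $\mathbb E\,g_N(X)\le N^2L_N(p,f)$, with equality if no cell was split.

With respect to $p$, almost every $x\in(0,1)$ is a Lebesgue point of $p$ at which $p(x)>0$ and $f$ is differentiable. Fix such an $x$. The nondecreasing functions
$$
\phi_N(t)=N\big(f(x+t/N)-f(x)\big)
$$
converge to $f'(x)t$ uniformly on bounded sets. In the coordinate $t$, the unsplit cell of $x$ is the preimage under $\phi_N$ of a unit interval containing $0$. If $f'(x)>0$, its length therefore tends to $1/f'(x)$. If $f'(x)=0$, then for each $M$ and all large $N$ it contains $[0,M]$ or $[-M,0]$. Split pieces have length at least $\frac12\sqrt N$ in this coordinate. So in both cases $N|I|\to1/f'(x)\in(0,\infty]$.

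Since $|I|\to0$, the Lebesgue point property gives $\int_I|p-p(x)|=o(|I|)$. Hence $\mathbb P(X\in I)\sim p(x)|I|$, and (4) gives $Q_p(I)\sim p(x)|I|^3/12$. The Taylor formula in the proof of Lemma 2 gives $\ell(I)\sim Q_p(I)/(2x)$. Thus $g_N(x)\to1/(24xf'(x)^2)$, and Fatou's lemma proves the first claim.

Under the extra hypothesis, a cell with endpoints $a<b$ satisfies $c(b^\alpha-a^\alpha)\le1/N$. The map $t\mapsto t^{1/(2\alpha)}$ is $\frac1{2\alpha}$-Lipschitz on $[0,1]$, so $\sqrt b-\sqrt a\le1/(2\alpha cN)$. For large $N$, therefore, no cell is split, and (3) gives $g_N\le(2\alpha c)^{-2}$. Bounded convergence proves the second claim. ∎

### 4.4. The maximin density is a marginal on the simplex

It is left open in [1] whether $p_K^*$ is the marginal of a prior on the probability simplex. The lower bound for such priors in [1, Proposition 3] loses a factor $(K-1)/(2K)$ for this reason.

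A theorem of Wang and Wang [9] settles the question. It states that if a distribution on $(0,1)$ has a monotone density and mean in $[1/K,\,1-1/K]$, then there are $K$ random variables with that distribution whose sum is almost surely constant.

The density $p_K^*$ is decreasing and has mean $1/K$, so the theorem applies and the constant is $1$. Permuting the variables uniformly at random gives a symmetric prior on the simplex with marginals $p_K^*$.

The *raw* (unnormalized) loss of a symmetric prior with marginal $p$ is $KL_N(p,f)$. By Theorem 1, the asymptotic minimax and maximin raw losses over symmetric priors with absolutely continuous marginals both equal exactly $KV_K$, and $f_K^*$ attains this value.
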